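\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_{p}}
\newcommand{\Zp}{\mathbb{Z}_{p}}
\newcommand{\Qp}{\mathbb{Q}_{p}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Or}{{\rm O}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\SL}{{\rm SL}_2}
\newcommand{\Mp}{{\rm Mp}_2(\mathbb{Z})}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\e}{{\mathbf e}}
\newcommand{\h}{\mathfrak{h}}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Picard numbers of orthogonal modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

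\begin{abstract}
Only finitely many congruence modular curves have a given genus.
We answer the corresponding question for the Picard number of the modular varieties
attached to rational quadratic forms of signature $(n,2)$, $n\geq 3$.
For the full orthogonal group of a primitive lattice of level $N$,
we prove that the Picard number is at least $c_{\varepsilon}nN^{1-\varepsilon}$.
For arbitrary arithmetic groups, we prove that finiteness holds if and only if $n$ is odd and $n\ne5$.
\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

Rademacher conjectured that only finitely many congruence subgroups of $\SL(\Z)$ have genus zero.
Dennin \cite{Den} and Thompson \cite{Th} proved this, for every genus.
A modular variety of orthogonal type and dimension at least $3$ has vanishing first Betti number,
and a natural substitute for the genus is the Picard number.
Let $V$ be a rational quadratic space of signature $(n,2)$ with $n\geq3$, and $\D$ its Hermitian symmetric domain.
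For an arithmetic subgroup $\Gamma$ of $\Or^+(V)$ we put
\begin{equation*}
X_{\Gamma}=\Gamma\backslash\D, \qquad \rho(\Gamma)=\dim \Pic(X_{\Gamma})_{\Q}.
\end{equation*}
Are there only finitely many $\Gamma$ with $\rho(\Gamma)$ below a given bound?

Earlier work concerns the discriminant kernel of an even lattice $L$,
namely the subgroup of $\Or^+(L)$ acting trivially on $L^{\vee}/L$.
Freitag conjectured that only finitely many $L$ have no cusp form of weight $1+n/2$ for the Weil representation.
This was proved by Bundschuh \cite{Bu} in Witt index $2$, and in general by Bruinier, Ehlen and Freitag \cite{BEF},
who found the asymptotic dimension of the space of cusp forms.
When $L$ splits $U\oplus U(r)$, the Picard number of the discriminant kernel exceeds this dimension by one (\cite{Br1}, \cite{Br2}, \cite{BLMM}).
These results give no lower bound for a larger group such as $\Or^+(L)$, because the Picard number can drop when the group is enlarged.
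To our knowledge the question has been open for the groups $\Or^+(L)$, and also for the subgroups of a fixed group such as ${\rm Sp}_4(\Z)$.
(See \cite{ZMa} for subgroups of ${\rm Sp}_4(\Z)$ whose Picard numbers are expected to grow,
and \cite{Bor}, \cite{Ma1} for finiteness theorems on the Kodaira dimension.)

In this paper we answer the question in every dimension $n\geq3$.
We begin with the full orthogonal groups.
An even lattice is \textit{primitive} if the values of its quadratic form generate $\Z$.
Every lattice has a primitive scaling.

\begin{theorem}[\S \ref{sec:full}]\label{main full}
For every $\varepsilon>0$ there is a constant $c_{\varepsilon}>0$ such that
\begin{equation*}
\rho(\Or^+(L)) \geq c_{\varepsilon}\, n\, N^{1-\varepsilon}
\end{equation*}
for all $n\geq3$ and all primitive even lattices $L$ of signature $(n,2)$ and level $N$.
In particular, for every $B$ there are up to scaling only finitely many lattices $L$,
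in all dimensions $n\geq3$ together, with $\rho(\Or^+(L))\leq B$.
\end{theorem}

The exponent $1$ is optimal (Remark \ref{optimal}).
For arbitrary arithmetic groups the answer depends on the dimension.
We identify two pairs $(V,\Gamma)$ when they correspond under a similarity of quadratic spaces.

\begin{theorem}[\S \ref{sec:odd}, \S \ref{sec:tower}]\label{main general}
\quad

$(1)$ For every $B$ there are only finitely many pairs $(V,\Gamma)$ with $n\geq3$ odd, $n\ne5$ and $\rho(\Gamma)\leq B$.

$(2)$ If $n\geq4$ is even or $n=5$, then for every $V$ there is an infinite tower
$\Gamma_0\supsetneq\Gamma_1\supsetneq\cdots$ of arithmetic subgroups of $\Or^+(V)$ with
$\rho(\Gamma_0)=\rho(\Gamma_1)=\cdots$.
\end{theorem}

Thus the Picard number of a Siegel modular threefold tends to infinity with the index of the group in ${\rm Sp}_4(\Z)$.
On the other hand, there are infinitely many $10$-dimensional modular varieties of Picard number one (Remark \ref{rho=1}).
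The exceptional dimensions are those for which a proper connected closed subgroup of $\SO(n+2)$ is transitive on the sphere.
The towers in $(2)$ may be compared with the towers of rational homology $3$-spheres of Calegari and Dunfield \cite{CD}.

We bound $\rho(\Gamma)$ from below by counting cusp forms with values in the $\Gamma$-invariant part of a Weil representation (\S \ref{sec:cusp}).
Not all of these forms contribute, for otherwise a scaling of the lattice would make $\rho(\Gamma)$ arbitrarily large.
In \S \ref{sec:Heegner} we give a local condition under which they do.
The problem then becomes one about the orbits of $\Gamma$ on finite quadratic forms.

The proof of Theorem \ref{main general} (1) is not effective, and it uses the classification of finite simple groups through \cite{LPS}.
Part (2) uses the main theorem of \cite{BLMM}.
Theorem \ref{main full} needs neither.
We do not treat the compact quotients defined over other totally real fields.


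\section{Basic definitions}\label{sec:def}

\subsection{Lattices}\label{ssec:lattice}

All lattices are even.
So a lattice is a free $\Z$-module $L$ of finite rank with a nondegenerate quadratic form $q:L\to\Z$, whose bilinear form satisfies $(x,x)=2q(x)$.
We write $L(r)$ for $(L,rq)$, $L_p$ for $L\otimes\Zp$, and $U$ for the binary form $xy$ over $\Z$ or $\Zp$.
The discriminant form $A_L=L^{\vee}/L$ inherits a $\Q/\Z$-valued form $q$.
The \textit{level} of $L$, or of $A_L$, is the least $N>0$ with $Nq=0$ on $A_L$.
It equals the exponent of $A_L$ or twice the exponent.
Throughout the paper $n\geq3$, and
\begin{equation*}
m=n+2, \qquad k=m/2.
\end{equation*}

Let $L$ have signature $(n,2)$. We will modify it one prime at a time.
Suppose that for each $p$ we are given an $\Or(L_p)$-stable $\Zp$-lattice $M_p\subset L\otimes\Qp$
and an integer $e_p$ such that $q/p^{e_p}$ is integral on $M_p$, with $(M_p,e_p)=(L_p,0)$ for almost all $p$.
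These data define a lattice $M\subset L\otimes\Q$ with quadratic form $q/\prod p^{e_p}$, and $\Or(L)\subset\Or(M)$.
The form on $M_p$ is then a unit multiple of $q/p^{e_p}$.
This unit affects none of our local arguments, and we suppress it.
The next lemma is a form of Watson's reduction \cite{Wa}.

\begin{lemma}\label{contain U}
For every $p$ we can choose $(M_p,e_p)$ so that $M_p$ contains $U$.
If $L_p$ is unimodular, it already contains $U$.
\end{lemma}

\begin{proof}
For a $\Zp$-lattice $\Lambda$ with integral form $q$, consider the sublattice
\begin{equation*}
\Lambda'=\{ y\in\Lambda \mid (y,\Lambda)\subset p\Zp, \; q(y)\in p\Zp \} \supset p\Lambda.
\end{equation*}
If $\dim\Lambda/\Lambda'\geq3$, Chevalley's theorem gives $y\in\Lambda\setminus\Lambda'$ with $q(y)\in p\Zp$.
Then $(y,\Lambda)=\Zp$, so $\Lambda$ contains $U$ by Hensel's lemma.
This covers the unimodular case.

In general, let $\Lambda\supset L_p$ be maximal among the $\Or(L_p)$-stable lattices on which $q$ is integral.
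Applying the above operation to $(\Lambda',q/p)$ gives a lattice $\Lambda''\supset p\Lambda$.
Since $p^{-1}\Lambda''$ is stable and $q$ is integral on it, we have $\Lambda''=p\Lambda$.
Hence $\dim\Lambda/\Lambda'+\dim\Lambda'/\Lambda''=m\geq5$, and one of $(\Lambda,q)$, $(\Lambda',q/p)$ contains $U$.
\end{proof}

\subsection{Modular varieties}\label{ssec:variety}

The domain $\D$ is one of the two components of
$\{ [w]\in\mathbb{P}(V_{\C}) \mid (w,w)=0, \, (w,\bar{w})<0\}$, and $\Or^+$ denotes the subgroup preserving it.
An arithmetic group $\Gamma$ is a subgroup of finite index in $\Or^+(L)$, for a lattice $L$ in some scaling of $V$.
The variety $X_{\Gamma}$ is normal and quasi-projective, with quotient singularities.
If $\Gamma'\subset\Gamma$, pullback embeds $\Pic(X_{\Gamma})_{\Q}$ in $\Pic(X_{\Gamma'})_{\Q}$, so that $\rho(\Gamma)\leq\rho(\Gamma')$.
When $\Gamma'$ is normal, the image is the $\Gamma$-invariant part.
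We write $\lambda$ for the class of the tautological line bundle.
It is ample on the Baily--Borel compactification, whose boundary has dimension $\leq1$.
In particular $\rho(\Gamma)\geq1$.

The group $\Spin(V)$ is isotropic over $\Q$ and has real rank $2$.
It satisfies strong approximation, and all its arithmetic subgroups are congruence subgroups (see \cite{PR}).
The last fact is used only in \S \ref{sec:odd} and \S \ref{sec:tower}.

\subsection{Weil representation}\label{ssec:Weil}

Let $A$ be a finite quadratic form of level $N$ and signature $\sigma\in\Z/8$.
We regard $\C A$ as the space of functions on $A$, with orthonormal basis $(\e_x)_{x\in A}$, and write $e(t)=\exp(2\pi it)$.
The standard generators of $\Mp$ act unitarily on it by
\begin{equation*}
(T\varphi)(x)=e(q(x))\varphi(x), \qquad
(S\varphi)(x)=\frac{e(-\sigma/8)}{\sqrt{|A|}}\sum_{y\in A}e(-(x,y))\varphi(y).
\end{equation*}
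This action commutes with $\Or(A)$.
Up to scalars it factors through $\SL(\Z/N)$, and it does so exactly when $N$ is odd.
The diagonal matrices in $\SL(\Z/N)$ act, up to scalars, by $\e_x\mapsto\e_{ux}$ with $u\in(\Z/N)^{\times}$ (see \cite{Bo} \S 5).
Moreover $\C A=\otimes_p\C A_p$, where $A_p$ is the $p$-part of $A$.
By the Chinese remainder theorem, a tensor product $\otimes_p\pi_p$ of irreducible subrepresentations is irreducible,
and every irreducible subrepresentation of $\C A$ is isomorphic to such a product.

For an irreducible $\pi\subset\C A$ we denote by $N(\pi)$ the order of $T$ on $\pi$.
Then $N(\otimes_p\pi_p)=\prod_pN(\pi_p)$, and $T$ has an eigenvalue of order exactly $N(\pi)$ on $\pi$.
For a subrepresentation $W\subset\C A$ we write $S_k(W)$ for the space of $W$-valued cusp forms of weight $k$ for $\Mp$.

Let $A[p]$ be the $p$-torsion subgroup of $A$, and put
\begin{equation*}
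A\{p\}=\{ z\in A[p] \mid pq(z)=0\}.
\end{equation*}
The orthogonal complement $A\{p\}^{\perp}$ contains $pA$, with equality when $p$ is odd.
We say that a subrepresentation $W\subset\C A$ is \textit{$p$-primitive} if every function in $W$ vanishes on $A\{p\}^{\perp}$.
This is a variant of the notion of newform in \cite{Br2}.


\section{Cusp forms}\label{sec:cusp}

In this section we estimate $\dim S_k(\pi)$ for an irreducible subrepresentation $\pi\subset\C A$, uniformly in $A$.
We write $\phi$ for Euler's function and $\omega(N)$ for the number of prime divisors of $N$.

\begin{lemma}\label{character}
Put $N=N(\pi)$.

$(1)$ The operator $T$ has at least $\phi(N)/2^{\omega(N)+1}$ distinct eigenvalues of order $N$ on $\pi$,
and at least $\phi(N)/2$ when $N$ is an odd prime power.
In particular, $\dim\pi\gg_{\varepsilon}N^{1-\varepsilon}$.

$(2)$ For a fixed noncentral $\gamma\in\Mp$ we have $\tr\pi(\gamma)/\dim\pi\to0$ as $N\to\infty$.
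\end{lemma}

\begin{proof}
(1) Since $\pi$ is stable under $\e_x\mapsto\e_{ux}$, the set of eigenvalues of $T$ is stable under $\zeta\mapsto\zeta^{u^2}$.
So the number of eigenvalues of order $N$ is at least the number of squares in $(\Z/N)^{\times}$.

(2) The elements of $\SL(\Z)$ acting on $\pi$ by scalars form a normal congruence subgroup containing $-1$ and $T^N$.
By Wohlfahrt's theorem \cite{Wo} it contains $\Gamma(N)$.
Hence $|\tr\pi|^2$ is a class function on $\SL(\Z/N)$.
Its mean value is $1$, so $|\tr\pi(\gamma)|^2$ is at most the order of the centralizer of $\gamma$ in $\SL(\Z/N)$.

Write the matrix of $\gamma$ as $a+f\gamma_0$, where $a,f\in\Z$ and the integral matrix $\gamma_0$ is not scalar modulo any prime.
Modulo $N'=N/(N,f)$, an element of the centralizer has the form $x+y\gamma_0$ with $\det(x+y\gamma_0)\equiv1$.
By Hensel's lemma this congruence has $O(2^{\omega(N')}N')$ solutions.
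Thus $|\tr\pi(\gamma)|\ll_{\gamma,\varepsilon}N^{1/2+\varepsilon}$, and we conclude by (1).
\end{proof}

Assume now that $2k\equiv\sigma$ mod $4$, as is the case for a lattice of signature $(n,2)$.
Let $W\subset\C A$ be a $d$-dimensional subrepresentation consisting of even functions,
and let $e(\nu_1),\dots,e(\nu_d)$ be the eigenvalues of $T$ on $W$, with $0<\nu_j\leq1$.
Since $k>2$, Skoruppa's dimension formula (see \cite{ES}, \cite{Bo}) reads
\begin{equation}\label{eqn:dim}
\begin{split}
\dim S_k(W) = {} & \frac{d(k+5)}{12}-\sum_{j}\nu_j+\frac{1}{4}{\rm Re}\left( e(\tfrac{k}{4})\tr(S|W) \right) \\
& +\frac{2}{3\sqrt{3}}{\rm Re}\left( e(\tfrac{2k+1}{12})\tr(ST|W) \right).
\end{split}
\end{equation}
Ma \cite{Ma2} applied this formula to the $\Or(A)$-invariant part of $\C A$,
where the two traces are equivariant Gauss sums, and evaluated them for several classes of $A$.
We use it in the same way on irreducible pieces of the invariant part, and need only upper bounds for the traces.
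The trivial bounds give
\begin{equation}\label{eqn:trivial}
\dim S_k(W)\geq d(k-15)/12.
\end{equation}

\begin{proposition}\label{many cusp forms}
There is an absolute constant $R_0$ such that
\begin{equation*}
\dim S_k(\pi)\geq \frac{n}{48}\dim\pi
\end{equation*}
whenever $\pi$ is irreducible, consists of even functions, and $N(\pi)\geq R_0$.
\end{proposition}

\begin{proof}
Let $N(\pi)\to\infty$ and $d=\dim\pi$.
By Lemma \ref{character} (2), the traces of $S$, of $ST$ and of each $T^j$ with $j\ne0$ are $o(d)$.
By Weyl's criterion the $\nu_j$ become equidistributed, so $\sum\nu_j=d/2+o(d)$.
Hence \eqref{eqn:dim} gives $\dim S_k(\pi)=dn/24+o(d)$, uniformly in $n$.
\end{proof}


\section{Heegner divisors}\label{sec:Heegner}

Let $M$ be a lattice of signature $(n,2)$ and $A=A_M$.
Let $\Sigma$ be the finite set of primes $p$ such that $M_p$ does not contain $U$.
The aim of this section is the following bound.

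\begin{proposition}\label{lower bound}
Let $\Gamma\subset\Or^+(M)$ be of finite index, and let $W\subset(\C A)^{\Gamma}$ be a subrepresentation
which is $p$-primitive for every $p\in\Sigma$.
Then $\rho(\Gamma)\geq\dim S_k(W)$.
\end{proposition}

This is a form of the injectivity of the Kudla--Millson lift,
which is known under hypotheses on the hyperbolic planes split by $M$ (\cite{Br2}, \cite{LZZ}).
We express periods over Heegner divisors as Dirichlet series and then separate the Fourier coefficients.
This strategy has been used by Metzler \cite{Me} for orthogonal groups and by Yao \cite{Ya} for unitary groups.

\subsection{Primitive vectors}

We call $\mu\in A$ \textit{good} if $\mu\notin A\{p\}^{\perp}$ for all $p\in\Sigma$.

\begin{lemma}\label{represent}
If $\mu$ is good and $0<t\in q(\mu)+\Z$, there is a vector $x\in\mu+M$, primitive in $M^{\vee}$, with $q(x)=t$.
\end{lemma}

\begin{proof}
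We first solve the problem over $\Zp$.
If $p\notin\Sigma$, write $M_p=U\oplus M'$ and represent $\mu$ by $x_0\in(M')^{\vee}$.
Then $x=(1,t-q(x_0))+x_0$ is a solution.

Let $p\in\Sigma$ and $x_0\in\mu+M$.
Choose $z'\in M^{\vee}$ representing an element of $A\{p\}$ with $(x_0,z')\notin\Z$, and put $z=pz'\in M$.
Then $(x_0,z)$ is a $p$-adic unit and $q(z)\in p\Z$.
By Hensel's lemma the equation
\begin{equation*}
q(x_0+bz)=q(x_0)+b(x_0,z)+b^2q(z)=t
\end{equation*}
has a solution $b\in\Zp$.
The vector $x_0+bz$ is primitive because $\mu\notin pA$.

Since $M$ is indefinite of rank $\geq4$, there is a vector $x\in M^{\vee}$ with $q(x)=t$
which approximates the local solutions at any given finite set of primes (\cite{Ca} Chapter 9, Theorem 1.5).
We take the primes dividing $|A|$ or the numerator of $t$.
At the other primes $x$ is automatically primitive.
\end{proof}

\subsection{Degrees}

For $\mu\in A$ and $t>0$, let $Z(t,\mu)$ be the sum of the divisors $y^{\perp}\subset\D$ over all $y\in\mu+M$ with $q(y)=t$.
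It defines a class in $\Pic(X_{\Gamma'})_{\Q}$ for every arithmetic group $\Gamma'\subset\Or^+(M)$ acting trivially on $A$.
We form the series
\begin{equation*}
Z_M=\lambda\,\e_0-\sum_{\mu\in A}\sum_{t>0}Z(t,\mu)\,e(t\tau)\,\e_{\mu}.
\end{equation*}

Let $x\in M^{\vee}$ be primitive with $q(x)>0$, and put $P=M\cap\Q x$ and $K=M\cap x^{\perp}$.
We call $x$ \textit{exceptional} if $n=3$ and $K$ has Witt index $2$.
In that case $\det K$ is a square, so the numbers $q(x)$ for exceptional $x$ lie in a single class $t_0(\Q^{\times})^2$.

Assume that $x$ is not exceptional.
For a small enough arithmetic group of $K$, the modular variety $Y$ of $K$ maps to $X_{\Gamma'}$.
The Baily--Borel boundary of $Y$ has codimension $\geq2$.
So intersection with $\lambda^{n-2}$ defines a linear form $\deg$ on $\Pic(Y)_{\Q}$, which we normalize by $\deg\lambda=1$.
Let $E_K(\tau,s)$ be the $\C A_K$-valued Eisenstein series of weight $k-1/2$ obtained by averaging ${\rm Im}(\tau)^s\e_0$.
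The geometric Siegel--Weil formula says that it is regular at $s=0$ and that
\begin{equation}\label{eqn:Siegel}
\deg Z_K=E_K(\tau,0).
\end{equation}

Kudla (\cite{Ku}, Theorem I and \S 4) proves \eqref{eqn:Siegel} for the Shimura variety of ${\rm GSpin}(K_{\Q})$, which may be disconnected.
The normalized degrees are the same on all components, for the following reason.
By strong approximation, the components have equal volume and are indexed, through the spinor norm, by a quotient of $\mathbb{A}_f^{\times}/\Q_{>0}$.
A Heegner divisor is a sum of images of Shimura varieties of groups ${\rm GSpin}(y^{\perp})$, $y\in K_{\Q}$.
As $y^{\perp}$ is indefinite of dimension $\geq3$, their components have the same description,
and hence are distributed evenly over the ambient components.

Let $d_x$ be the linear form on $\Pic(X_{\Gamma'})_{\Q}$ given by pullback to $Y$ followed by $\deg$.
For a cusp form $f=\sum c(t,\mu)e(t\tau)\e_{\mu}$ in $S_k(\C A)$ and a fixed $t$, we have
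\begin{equation}\label{eqn:Deligne}
c(a^2t,\mu)=O(a^{n/2+\varepsilon}), \qquad a\to\infty.
\end{equation}
This is Deligne's bound \cite{De} when $k$ is integral.
When $k$ is half-integral, it follows from Deligne's bound for the Shimura lifts, which are cuspidal since $k\geq5/2$ (\cite{Sh}, \cite{Ci}).
Therefore the series
\begin{equation*}
u_f(t,\mu)=\sum_{a\geq1}a^{-n}c(a^2t,a\mu)
\end{equation*}
converges absolutely.

\begin{lemma}\label{unfold}
The series $g_x=d_x(Z_M)$ is a $\C A$-valued modular form of weight $k$.
Its Petersson product with $f$ is a nonzero multiple of $u_f(q(x),x)$.
\end{lemma}

\begin{proof}
Define $\iota:\C A\to\C A_P\otimes\C A_K$ by $(\iota\varphi)(y_1,y_2)=\varphi(y_1+y_2)$ if $y_1+y_2\in M^{\vee}$, and by $0$ otherwise.
This is the usual $\Mp$-equivariant map attached to the inclusion $P\oplus K\subset M$.
Write a vector $y\in M^{\vee}$ with $q(y)>0$ as $y_1+y_2$ with $y_1\in P^{\vee}$ and $y_2\in K^{\vee}$.
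The divisor $y^{\perp}$ restricts to $y_2^{\perp}$ if $q(y_2)>0$, and does not meet $x^{\perp}$ if $y_2\ne0$ and $q(y_2)\leq0$.
If $y_2=0$, it contributes the normal bundle of $x^{\perp}$, whose class is $-\lambda$.
So the pullback of $Z_M$ is $\iota^{*}(\theta_P\otimes Z_K)$,
where $\theta_P$ is the theta series of $P$ and $\iota^*$ is the adjoint of $\iota$ (cf.~\cite{YZZ}).
By \eqref{eqn:Siegel},
\begin{equation*}
g_x=\iota^*(\theta_P\otimes E_K(\cdot\,,0)).
\end{equation*}

Put $t=q(x)$. We have $M^{\vee}\cap\Q x=\Z x$.
For large real $s$, unfolding the Eisenstein series shows that the Petersson product of $\iota f$ and $\theta_P\otimes E_K(\cdot\,,s)$ is a nonzero constant times
\begin{equation*}
\Gamma(n/2+s)\sum_{a\ne0}c(a^2t,ax)\,(4\pi a^2t)^{-n/2-s}.
\end{equation*}
By \eqref{eqn:Deligne} this identity continues analytically to $s=0$.
Since $f$ takes values in the even functions, the terms for $a$ and $-a$ are equal.
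\end{proof}

\begin{proof}[Proof of Proposition \ref{lower bound}]
Let $\Gamma'$ be the kernel of $\Gamma\to\Or(A)$.
Since $W$ consists of $\Gamma$-invariant functions, the orthogonal projection of $Z_M$ to $W$ has coefficients in $\Pic(X_{\Gamma})\otimes W$.
So the projection of $g_x$ to $W$ depends linearly on the restriction of $d_x$ to $\Pic(X_{\Gamma})_{\Q}$.
These projections therefore span a space of dimension $\leq\rho(\Gamma)$.
It suffices to show that a form $f\in S_k(W)$ orthogonal to all $g_x$ is zero.

By the assumption on $W$, we have $c(t,\mu)=0$ unless $\mu$ is good.
Let $\mu$ be good and $0<t\in q(\mu)+\Z$, with $t\notin t_0(\Q^{\times})^2$ if exceptional vectors exist.
The element $a\mu$ is good exactly when $a$ is prime to $\Sigma$, so only those $a$ contribute to $u_f(t,\mu)$.
For such $a$ we have $u_f(a^2t,a\mu)=0$ by Lemmas \ref{represent} and \ref{unfold}.
M\"obius inversion, which is justified by \eqref{eqn:Deligne}, gives
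\begin{equation*}
c(t,\mu)=\sum_{a}(-1)^{\omega(a)}a^{-n}u_f(a^2t,a\mu)=0,
\end{equation*}
where $a$ runs over the squarefree positive integers prime to $\Sigma$.

It remains to exclude that $f\ne0$ is supported on $t_0(\Q^{\times})^2$.
In that case the series $\sum|c(t,\mu)|^2t^{-s}$ would converge for $s>k-1/2$ by \eqref{eqn:Deligne}.
But by the Rankin--Selberg method it has a pole at $s=k$, with residue proportional to the Petersson norm of $f$.
\end{proof}


\section{Full orthogonal groups}\label{sec:full}

In this section we prove Theorem \ref{main full}.
Let $L$ be a primitive lattice of signature $(n,2)$ and level $N$.
We use the notation of \S \ref{ssec:lattice}, and write $A_p$ for the discriminant form of $M_p$.

\begin{proposition}\label{local}
There is an absolute constant $C\geq1$ with the following property.
Let $p^c$, $c\geq1$, be the $p$-part of $N$.
Then we can choose $(M_p,e_p)$ and a nonzero subrepresentation $W_p\subset(\C A_p)^{\Or(L_p)}$ such that

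$(1)$ either $M_p$ contains $U$ or $W_p$ is $p$-primitive,

$(2)$ $\dim W_p\geq p^c/C$, and

$(3)$ every irreducible $\pi\subset W_p$ satisfies $N(\pi)\geq p^{c/2}$ if $p\geq11$, and $N(\pi)\geq p^c/C$ if $p\leq7$.
\end{proposition}

We treat $p\geq11$ in \S \ref{ssec:large} and $p\leq7$ in \S \ref{ssec:small}.

\subsection{Large primes}\label{ssec:large}

\begin{lemma}\label{radial}
Let $F$ be a finite quadratic form of level $p^h$, where $p$ is odd and $h\geq1$.
Then $(\C F)^{\Or(F)}$ contains an irreducible $\pi$ with $N(\pi)=p^h$.
We have $\dim\pi\geq\phi(p^h)/2$, and restriction of functions to $pF$ has rank at most $2\dim\pi/(p+1)$ on $\pi$.
\end{lemma}

\begin{proof}
Choose a value $t$ of $q$ of order $p^h$.
The characteristic function of $q^{-1}(t)$ is an $\Or(F)$-invariant eigenvector of $T$, so $\pi$ exists.
Its dimension is bounded below by Lemma \ref{character} (1).

If $h=1$, then $pF=0$ and the rank is at most $1$.
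If the rank is $1$, then $T$ also has the eigenvalue $1$ on $\pi$, and so $\dim\pi\geq(p+1)/2$.

Let $h\geq2$ and $T_1=T^{p^{h-1}}$.
Since $p^{h-1}q$ vanishes on $pF$, the rank is at most the dimension $r$ of the space of $T_1$-fixed vectors in $\pi$.
The normal subgroup $\Gamma(p^{h-1})/\Gamma(p^h)\simeq\mathfrak{sl}_2(\Fp)$ of $\SL(\Z/p^h)$ acts nontrivially on $\pi$, hence without nonzero fixed vectors.
The $p+1$ conjugates of $\langle T_1\rangle$ are the points of a smooth conic in $\mathbb{P}(\mathfrak{sl}_2(\Fp))$.
A nontrivial character of $\mathfrak{sl}_2(\Fp)$ is therefore trivial on at most two of them.
Thus $(p+1)r\leq2\dim\pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local} for $p\geq11$]
Take a Jordan splitting $L_p=\oplus_{i=0}^{c}J_i(p^i)$ with $J_i$ unimodular.
Both $J_0$ and $J_c$ are nonzero.

Let $c=1$.
One of $J_0$, $J_1$ has rank $\geq3$.
So one of $(L_p,q)$ and $(pL_p^{\vee},q/p)\simeq J_0(p)\oplus J_1$ contains $U$, and we take it as $M_p$.
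It has level $p$, and Lemma \ref{radial} provides $W_p$.

Let $c\geq2$. We put $e_p=h=c-1$ and $M_p=L_p\cap p^hL_p^{\vee}$.
The dual lattice of $M_p$ with respect to $q/p^h$ is $L_p+p^hL_p^{\vee}$.
This gives an $\Or(L_p)$-stable orthogonal decomposition
\begin{equation*}
A_p=F_1\oplus F_2, \qquad F_1=L_p/M_p, \quad F_2=p^hL_p^{\vee}/M_p.
\end{equation*}
The Jordan splitting shows that $F_1$ has level $p^h$ and $F_2$ has level $p$.
Choose $\pi_i\subset\C F_i$ as in Lemma \ref{radial}.
Then $E=\pi_1\otimes\pi_2$ consists of $\Or(L_p)$-invariant functions.
Let
\begin{equation*}
E'=\{ \varphi\in E \mid g\varphi \text{ vanishes on } pA_p \text{ for all } g\in\SL(\Z/p^h) \}.
\end{equation*}
This is a $p$-primitive subrepresentation.

The space of functions supported on $pA_p$ is preserved by $T$ and by the diagonal matrices.
It is also preserved by $ST^pS^{-1}$, because $S^{-1}$ maps it onto the space of $A_p[p]$-periodic functions, and $e(pq(x))$ is $A_p[p]$-periodic.
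So this space and its orthogonal complement are preserved by $\Gamma_0(p)$, which has index $p+1$.
In the definition of $E'$ we thus need only $p+1$ elements $g$.
By Lemma \ref{radial}, each of them imposes at most $4\dim E/(p+1)^2$ linear conditions.
Hence
\begin{equation*}
\dim E'\geq\left(1-\frac{4}{p+1}\right)\dim E\geq\frac{1}{6}\,p^{c-2}(p-1)^2.
\end{equation*}

If $c\geq3$, the group $\Gamma(p^{h-1})/\Gamma(p^h)$ acts trivially on $\pi_2$, so it has no nonzero fixed vector in $E$.
It is generated by the conjugates of $T^{p^{h-1}}$.
Hence $N(\pi)=p^{c-1}$ for every irreducible $\pi\subset E$, and we take $W_p=E'$.
If $c=2$, then $E$ is a representation of $\SL(\Fp)$, and by Schur's lemma it contains the trivial representation at most once.
We obtain $W_p$ by removing this summand from $E'$, if it occurs. The other summands have $N(\pi)=p$.
\end{proof}

\subsection{Small primes}\label{ssec:small}

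Here a single irreducible representation is enough.
It is supplied by the following criterion, which will be used again in \S \ref{sec:odd}.

\begin{lemma}\label{orbit}
Let $A$ be a finite quadratic form, $G$ a subgroup of $\Or(A)$, and $I\subset A[p]$ a $G$-stable subgroup on which $q$ vanishes.
Let $x\in A\setminus I^{\perp}$, and suppose that the orbit $Gx$ does not contain $x+(I\cap x^{\perp})$.
Then $(\C A)^G$ contains a $p$-primitive irreducible subrepresentation on which $T$ has the eigenvalue $e(q(x))$.
\end{lemma}

\begin{proof}
For $\alpha,\beta$ in the $\Fp$-vector space ${\rm Hom}(I,\Q/\Z)$,
let $C_{\alpha,\beta}$ be the space of functions $\varphi$ which are supported on $\{y \mid (y,\cdot)|_I=\alpha\}$
and satisfy $\varphi(y+z)=e(\beta(z))\varphi(y)$ for $z\in I$.
Then $\C A$ is the orthogonal sum of these spaces, and
\begin{equation*}
T\,C_{\alpha,\beta}=C_{\alpha,\alpha+\beta}, \qquad S\,C_{\alpha,\beta}=C_{\beta,-\alpha}.
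\end{equation*}
Hence the sum $\mathcal{N}$ of the $C_{\alpha,\beta}$ over the linearly independent pairs $(\alpha,\beta)$ is a subrepresentation.
It is $G$-stable. It is also $p$-primitive, because its elements vanish on $I^{\perp}\supset A\{p\}^{\perp}$.

If $\alpha\ne0$ and $\beta$ is a multiple of $\alpha$, then $\beta$ vanishes on $\ker\alpha$.
So every function orthogonal to $\mathcal{N}$ is constant on $x+(I\cap x^{\perp})$.
By assumption the characteristic function of $Gx$ is not constant there.
Its projection to $\mathcal{N}$ is thus a nonzero $G$-invariant eigenvector of $T$ with eigenvalue $e(q(x))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local} for $p\leq7$]
If $c\leq7$, then $p^c$ is bounded.
We take $M_p$ from Lemma \ref{contain U}, and $W_p=(\C A_p)^{\Or(L_p)}$, which contains $\e_0$.

Let $c\geq8$.
Let $p^b$ be the exponent of $L_p^{\vee}/L_p$, so that $c-1\leq b\leq c$.
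We put $e_p=h=b-3\geq4$ and
\begin{equation*}
M_p=\{ y\in L_p\cap p^hL_p^{\vee} \mid q(y)\in p^h\Zp \}.
\end{equation*}
This is a lattice, and its dual with respect to $q/p^h$ contains $L_p+p^hL_p^{\vee}$.
Let $I=A_p[p]\cap p^2A_p$.
If $w\in A_p$ is killed by $p^3$, then $2p^3q(w)=0$ and so $q(p^2w)=0$.
Thus the quadratic form of $A_p$ vanishes on $I$.
Choose $x\in L_p$ such that $q(x)$ is a unit.
We check the hypotheses of Lemma \ref{orbit} for the class of $x$ and the image $G$ of $\Or(L_p)$.

There is a vector $y\in L_p^{\vee}\cap p^{-1}L_p$ such that $(x,y)$ is a unit.
Indeed, if no $y\in L_p$ has this property, then $p=2$ and we can take $y=x/2$.
We have $p^{h-1}y\in p^2L_p$ and $p^hy\in M_p$.
So the class of $p^{h-1}y$ lies in $I$, and its pairing with $x$ in $A_p$ is $(x,y)/p\ne0$.
Hence $x\notin I^{\perp}$.

Next choose $w\in L_p^{\vee}$ of order $p^b$ modulo $L_p$, and put $z=p^{b-1}w=p^2(p^hw)$.
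Since $q(pz)\in p^{2b-c}\Zp$, we have $pz\in M_p$.
Also $(x,z)\in p^h\Zp$, so the class of $z$ lies in $I\cap x^{\perp}$.
But $x+z\notin L_p$, whereas $Gx\subset L_p/M_p$.

Lemma \ref{orbit} now gives a $p$-primitive irreducible $W_p$ with $N(W_p)\geq p^h\geq p^{c-4}$.
Property (2) follows from Lemma \ref{character} (1).
\end{proof}

\subsection{Proof of Theorem \ref{main full}}

We choose $(M_p,e_p)$ and $W_p$ by Proposition \ref{local} for $p\mid N$, and keep $L_p$ for the other primes.
This gives a lattice $M$ with $\Or^+(L)\subset\Or^+(M)$, and a subrepresentation $W=\otimes_pW_p$ of $(\C A_M)^{\Or(L)}$.
It consists of even functions because $-1\in\Or(L)$.
Proposition \ref{lower bound} gives $\rho(\Or^+(L))\geq\dim S_k(W)$.

Every irreducible $\pi\subset W$ has $N(\pi)\geq\sqrt{N}/C^4$.
If $\sqrt{N}\geq C^4R_0$, Proposition \ref{many cusp forms} yields
\begin{equation*}
\rho(\Or^+(L))\geq\frac{n}{48}\dim W\geq\frac{nN}{48\,C^{\omega(N)}}\gg_{\varepsilon}nN^{1-\varepsilon}.
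\end{equation*}
For the finitely many remaining values of $N$, the bound \eqref{eqn:trivial} gives
\begin{equation*}
\rho(\Or^+(L))\geq\max(1,(k-15)/12)\gg n.
\end{equation*}
Finally, $|\det L|\leq N^m$, and there are only finitely many lattices of given rank and determinant.
This proves the last assertion. \qed

\begin{remark}\label{optimal}
Fix a positive definite lattice $K$ of rank $n-3$, and let $L=U\oplus U\oplus K\oplus\langle2d\rangle$.
The discriminant kernel of $L$ has Picard number $1+\dim S_k(\C A_L)=O(d)$ by \cite{BLMM} \S 8, while $N\geq d$.
So $\rho(\Or^+(L))=O(N)$ in this family.
\end{remark}


\section{Odd dimension}\label{sec:odd}

In this section we prove Theorem \ref{main general} (1).
Suppose that there are infinitely many pairs $(V_i,\Gamma_i)$ as in that statement.
Each $\Gamma_i$ is contained in some $\Or^+(L_i)$, and $\rho(\Or^+(L_i))\leq B$.
By Theorem \ref{main full} we may assume that $L_i$ does not depend on $i$.
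By Lemma \ref{contain U}, all $\Gamma_i$ then lie in $\Or^+(M)$ for a fixed lattice $M$ such that every $M_p$ contains $U$.
Its rank $m$ is odd and different from $7$.
Since $\Or^+(M)$ is finitely generated, the index of $\Gamma_i$ tends to infinity.
Adjoining $-1$ does not change $X_{\Gamma_i}$, so we may assume that $-1\in\Gamma_i$.
We will show that the index is bounded along a subsequence.

\begin{lemma}\label{bounded}
There is a constant $R$ with the following property.
Let $p$ be a prime, $h\geq1$, and $A$ the discriminant form of $M(p^h)$.
Then every $p$-primitive irreducible $\pi\subset(\C A_p)^{\Gamma_i}$ satisfies $N(\pi)<R$.
\end{lemma}

\begin{proof}
For each prime $l\ne p$ choose an irreducible $\pi_l\subset(\C A_l)^{\Gamma_i}$, and let $W$ be the tensor product of $\pi$ and the $\pi_l$.
It is irreducible and consists of even functions, and $N(W)\geq N(\pi)$.
Since $M(p^h)_l$ contains $U$ for $l\ne p$, Proposition \ref{lower bound} gives $\dim S_k(W)\leq B$.
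By Proposition \ref{many cusp forms} and Lemma \ref{character} (1), this bounds $N(W)$.
\end{proof}

\subsection{Large primes}

We use the following consequence of the classification of factorizations of finite simple groups (\cite{LPS}; see \cite{GGP} Theorem 7.1).
Let $m\geq5$ be odd, $m\ne7$, and let $p$ be large.
Then a subgroup of $\Or_m(\Fp)$ which is transitive on the anisotropic lines of each of the two isometry types contains the simple group $\Omega_m(\Fp)$.

\begin{lemma}\label{mod p}
There is a constant $p_0$ such that for all $p>p_0$ and all $i$, the image of $\Gamma_i$ in $\Or(M/pM)$ contains $\Omega_m(\Fp)$.
\end{lemma}

\begin{proof}
Let $p\geq R$ be prime to $2\det M$.
For the lattice $M(p)$ we have $A_p=M/pM$ with the form $q/p$.
Suppose that $\Gamma_i$ is not transitive on the set $\{q=t\}$ in $M/pM$ for some $t\ne0$.
Then this set supports a nonzero $\Gamma_i$-invariant function with sum zero.
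By Witt's theorem this function lies in the orthogonal complement of $(\C A_p)^{\Or(A_p)}$ in $(\C A_p)^{\Gamma_i}$.
That complement is a subrepresentation orthogonal to $\e_0$, hence $p$-primitive, and $T$ has the eigenvalue $e(t/p)$ on it.
This contradicts Lemma \ref{bounded}.
So $\Gamma_i$ is transitive on each of these sets, and the result quoted above applies.
\end{proof}

\subsection{Small primes}

We now fix a prime $p$ and put $V_p=M\otimes\Qp$.

\begin{lemma}\label{Lie}
Let $\h\subset\mathfrak{so}(V_p)$ be a Lie subalgebra such that $\h x=x^{\perp}$ for every $x\in V_p$ with $q(x)\ne0$.
Then $\h=\mathfrak{so}(V_p)$.
\end{lemma}

\begin{proof}
An $\h$-stable subspace containing an anisotropic vector is all of $V_p$.
So if there were a proper nonzero stable subspace, both it and its orthogonal complement would be totally isotropic.
This is impossible as $m$ is odd.
Thus $V_p$ is irreducible, and ${\rm End}_{\h}(V_p)$ is a division algebra stable under taking adjoints.
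It has no nonzero skew element, since such an element would be invertible and $m$ is odd.
A self-adjoint element $\delta$ satisfies $(\delta x,\xi x)=0$ for all $\xi\in\h$.
Hence $\delta x\in\Qp x$ for every anisotropic $x$, and $\delta$ is a scalar.
Therefore $V_p$ is absolutely irreducible and $\h$ is semisimple.

Choose an embedding of fields $\Qp\subset\C$.
A compact real form of $\h_{\C}$ generates a compact connected subgroup $H_c$ of $\SO_m(\C)$, which we may conjugate into $\SO_m(\R)$.
The condition $\dim\h_{\C}x=m-1$ holds on a nonempty Zariski open set, hence at some real vector.
So $H_c$ has an open orbit on the sphere $S^{m-1}$, and is transitive by compactness.
By Montgomery--Samelson \cite{MS} and Borel \cite{Bl}, the only such groups for odd $m$ are $\SO_m(\R)$ and $G_2\subset\SO_7(\R)$.
\end{proof}

\begin{lemma}\label{p-adic}
After passing to a subsequence, the closures of the $\Gamma_i$ in $\Or(M_p)$ all contain a fixed open subgroup.
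\end{lemma}

\begin{proof}
By a diagonal argument we may assume that for each $h$, the image of $\Gamma_i$ in ${\rm GL}(M/p^hM)$ is independent of $i$ for large $i$.
The inverse limit of these images is a closed subgroup $H\subset\Or(M_p)$. Let $\h$ be its Lie algebra.

Let $x\in M_p^{\vee}$ be primitive with $q(x)\ne0$.
For the lattice $M(p^h)$ we have $A_p=M_p^{\vee}/p^hM_p$ with the form $q/p^h$.
If $h\geq2$, this form vanishes on $I=p^{h-1}M_p/p^hM_p$, and $x\notin I^{\perp}$.
For large $h$ the value $q(x)/p^h$ has order at least $R$ in $\Qp/\Zp$.
By Lemmas \ref{orbit} and \ref{bounded}, the orbit $\Gamma_ix$ in $A_p$ then contains $x+(I\cap x^{\perp})$ for every $i$.
So the same holds for $Hx$.
As $|I\cap x^{\perp}|=p^{m-1}$, we obtain for all large $h$
\begin{equation*}
|Hx \bmod p^hM_p|\geq p^{m-1}\,|Hx \bmod p^{h-1}M_p|.
\end{equation*}
The orbit $Hx\subset V_p$ is a compact $p$-adic submanifold of dimension $d=\dim\h x$, so the left side is $O(p^{hd})$ (\cite{Se} \S 3).
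Hence $d\geq m-1$, that is, $\h x=x^{\perp}$.

By Lemma \ref{Lie}, $H$ is open. Choose an open pro-$p$ subgroup $Q\subset H$.
It is topologically finitely generated, so its Frattini subgroup $\Phi$ is open.
For large $i$, the closure of $\Gamma_i$ meets every coset of $\Phi$ in $Q$, and therefore contains $Q$.
\end{proof}

\subsection{Proof of Theorem \ref{main general} (1)}

We enlarge $p_0$ so that it exceeds $m$ and the prime divisors of $\det M$, and apply Lemma \ref{p-adic} to all $p\leq p_0$.
Let $G_p$ be the inverse image of $\Or(M_p)$ in $\Spin(V_p)$.
Let $\Delta$ and $\Delta_i$ be the inverse images of $\Or^+(M)$ and $\Gamma_i$ in $\Spin(M_{\Q})$,
and let $\hat{\Delta}_i$ be the closure of $\Delta_i$ in $\prod_pG_p$.
The image of $\Delta$ has finite index in $\Or^+(M)$.
By strong approximation and the congruence subgroup property, $[\Delta:\Delta_i]$ equals the index of $\hat{\Delta}_i$ in $\prod_pG_p$.
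So it suffices to bound the latter.

Let $p>p_0$.
The image of $\Delta_i$ contains the commutator subgroup of $\Gamma_i$.
By Lemma \ref{mod p}, $\hat{\Delta}_i$ surjects onto $\Omega_m(\Fp)$, and hence onto its perfect central extension $\Spin_m(\Fp)$.
Let $P$ be a Sylow pro-$p$ subgroup of $\hat{\Delta}_i$.
For $l\ne p$, its projection to $G_l$ is a finite $p$-group with a faithful representation of degree $m<p$ in characteristic zero, so it is abelian.
Thus $[P,P]$ lies in the factor $G_p$.
The Sylow $p$-subgroups of $\Spin_m(\Fp)$ are not abelian.
So the reduction of $\hat{\Delta}_i\cap G_p$ is a noncentral normal subgroup of $\Spin_m(\Fp)$, and is the whole group.
For $p\geq5$, no proper closed subgroup of $G_p$ surjects onto $\Spin_m(\Fp)$ (\cite{Va} Theorem 1.3).
Therefore $\hat{\Delta}_i\supset G_p$, and
\begin{equation*}
\hat{\Delta}_i=\Delta_i'\times\prod_{p>p_0}G_p, \qquad \Delta_i'\subset\prod_{p\leq p_0}G_p.
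\end{equation*}

The image of $\Delta_i$ has bounded index in $\Gamma_i$.
So by Lemma \ref{p-adic}, the projection of $\Delta_i'$ to each $G_p$ has bounded index.
Fix open pro-$p$ subgroups $Q_p\subset G_p$ for $p\leq p_0$.
The projections of $\Delta_i'\cap\prod Q_p$ still have bounded index.
Since a closed subgroup of $\prod Q_p$ is the product of its projections, the index of $\Delta_i'$ is bounded.
This contradiction proves the theorem. \qed


\section{Towers}\label{sec:tower}

In this section we prove Theorem \ref{main general} (2).
We use the theorem of Bergeron, Li, Millson and Moeglin \cite{BLMM}:
if $n\geq3$ and $\Gamma$ is the image of a congruence subgroup of $\Spin(V)$,
then $\Pic(X_{\Gamma})_{\Q}$ is spanned by the images of the divisors $x^{\perp}$ with $x\in V$ and $q(x)>0$.
(They prove this for the classes of type $(1,1)$ in $H^2(X_{\Gamma},\Q)$ with $\Gamma$ neat.
The space $\Pic(X_{\Gamma})_{\Q}$ injects there because $H^1(X_{\Gamma},\Q)=0$, and the general case follows by pushing forward from a neat subgroup.)

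Let $L\subset V$ be a lattice, and assume that $n$ is even or $n=5$.

\begin{lemma}\label{transitive}
For infinitely many primes $p$ there is a closed subgroup $H\subset\Or(L_p)$ which is not open,
lies in the image of $\Spin(V_p)$, and is transitive on the primitive vectors of $L_p$ of any given norm.
\end{lemma}

\begin{proof}
We take $p$ large, so that $L_p$ is unimodular and is determined by its rank and determinant.
If $m=7$, then $L_p$ is similar to the lattice of split octonions of trace zero, and we let $\mathbf{H}$ be the group scheme $G_2$ over $\Zp$.

Let $m=2r$, so that $r\geq3$.
If $r$ is even, we choose $p$ so that $\det L$ is a square modulo $p$.
If $r$ is odd, we choose $p$ so that $-\det L$ is a nonsquare, which is possible because $\det L>0$.
In both cases $L_p$ is the sum of $r$ copies of the norm form of the unramified quadratic extension of $\Zp$.
So it is a unimodular Hermitian lattice of rank $r$, and we let $\mathbf{H}={\rm SU}_r$.

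In either case $\mathbf{H}$ is smooth and simply connected, and has smaller dimension than $\SO_m$.
So $H=\mathbf{H}(\Zp)$ is not open and lifts to $\Spin(V_p)$.
It is classical that $\mathbf{H}(\Fp)$ is transitive on the nonzero vectors of any given norm in $L/pL$,
and that ${\rm Lie}(\mathbf{H})x=x^{\perp}$ for each nonzero $x\in L/pL$.
Now let $x$ and $y=x+p^jz$, $j\geq1$, be primitive vectors of $L_p$ of the same norm.
Then $(x,z)\equiv0$ mod $p$, so $z\equiv\xi x$ for some $\xi\in{\rm Lie}(\mathbf{H})$.
By smoothness, $H$ contains an element congruent to $1+p^j\xi$ modulo $p^{j+1}$, and it maps $x$ to $y$ modulo $p^{j+1}$.
Transitivity follows by successive approximation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main general} (2)]
Let $\Gamma_0$ be the intersection of $\Or^+(L)$ with the image of $\Spin(V)$, and take $p$ and $H$ as in Lemma \ref{transitive}.
We put
\begin{equation*}
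\Gamma_j=\{ \gamma\in\Gamma_0 \mid \gamma\equiv h \bmod p^j \text{ for some } h\in H \}.
\end{equation*}
These groups are images of congruence subgroups.
The closure of $\Gamma_0$ in $\Or(L_p)$ is open while $H$ is not, so $[\Gamma_0:\Gamma_j]\to\infty$.

We claim that $\Gamma_jx=\Gamma_0x$ for every primitive $x\in L$ with $q(x)>0$.
Let $\gamma\in\Gamma_0$, and choose $h\in H$ with $hx=\gamma x$.
The element $\gamma^{-1}h$ of $\Or(L_p)$ fixes $x$ and has trivial determinant and spinor norm.
So it comes from $\Spin(x^{\perp}\otimes\Qp)$.
The space $x^{\perp}$ is indefinite of dimension $\geq5$.
By strong approximation for its spin group, there is an element $s\in\Gamma_0$ which fixes $x$ and satisfies $s\equiv\gamma^{-1}h$ mod $p^j$.
Then $\gamma s\in\Gamma_j$ and $\gamma sx=\gamma x$, as claimed.

It follows that the image of $x^{\perp}$ in $X_{\Gamma_j}$ is the full inverse image of a prime divisor of $X_{\Gamma_0}$.
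By the theorem quoted above, the injective map $\Pic(X_{\Gamma_0})_{\Q}\to\Pic(X_{\Gamma_j})_{\Q}$ is surjective.
Deleting repetitions from the sequence $(\Gamma_j)$ gives the required tower.
\end{proof}

\begin{remark}\label{rho=1}
For $L=U\oplus U\oplus E_8$ we have $\Gamma_0=\SO^+(L)$, and $\rho(\Gamma_0)=1$ by \cite{BLMM} \S 8, because $\SL(\Z)$ has no cusp form of weight $6$.
So all members of the tower have Picard number one.
\end{remark}


\end{document}
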